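\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator\loz{loz}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\curl{curl}
\newcommand\kk{\Bbbk}
\newcommand\FF{\mathbb F}
\newcommand\bc{\mathbf c}
\newcommand\PC{P_{\bc}}

\begin{document}

\title[The log-ozone characterization]
{A short proof of the log-ozone characterization of skew-symmetric Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Gaddis, Won, and Zhang used the log-ozone group to recognize the skew-symmetric algebras among graded polynomial Poisson algebras in positive characteristic. We give a short, self-contained proof of their theorem, based on one interpolation lemma.

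We also give direct proofs of their results on Gorenstein centers and on algebras in three variables. The statements in three variables need correction. In particular, the potential $x_1^2x_2$ gives a unimodular algebra whose center is not Gorenstein.
\end{abstract}

\subjclass[2020]{17B63, 17B40, 13H10}
\keywords{Poisson normal element, log-ozone group, Poisson center}

\maketitle

\section*{Introduction}

Fix a field $\kk$ of characteristic $p>0$. By a \emph{graded polynomial Poisson algebra} we mean $A=\kk[x_1,\dots,x_n]$, with $\deg x_i=1$, together with a Poisson bracket satisfying $\{A_i,A_j\}\subseteq A_{i+j}$. Its Poisson center is written $Z=Z(A)$.

The ozone group of an associative algebra consists of the automorphisms that are trivial on the center. Chan, Gaddis, Won, and Zhang studied it for skew polynomial rings in \cite{CGWZ1}. They then used it to single out these rings among noetherian PI Artin--Schelter regular algebras generated in degree one \cite[Theorem F]{CGWZ2}. In \cite{CGWZ3} they obtained a Poisson counterpart, and our main purpose is to simplify its proof. The following notions are theirs.

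\begin{definition}
A nonzero $f\in A$ is \emph{normal} if $\{A,f\}\subseteq fA$. It then determines a derivation $\delta_f=f^{-1}\{-,f\}$ of $A$, and these derivations form the \emph{log-ozone group} $\loz(A)$. For $\delta\in\loz(A)$ put
\[
N_\delta=\{f\in A:\{a,f\}=\delta(a)f\text{ for all }a\in A\},
\qquad N=\sum_{\delta\in\loz(A)}N_\delta .
\]
The algebra $A$ is called
\begin{enumerate}
\item \emph{inferable} if each $\delta\in\loz(A)$ is diagonalizable on $A$ (equivalently, on $A_1$);
\item \emph{quasi-inferable} if each nonzero $\delta\in\loz(A)$ has a nonzero eigenvalue on $A$;
\item \emph{loz-decomposable} if the sum defining $N$ is direct.
\end{enumerate}
\end{definition}

\begin{definition}
For a skew-symmetric matrix $\bc=(c_{ij})\in M_n(\kk)$ with zero diagonal, $\PC$ denotes the \emph{skew-symmetric} Poisson algebra, with bracket $\{x_i,x_j\}=c_{ij}x_ix_j$.
\end{definition}

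Section \ref{sec1} proves the facts about normal elements that we need, and Section \ref{sec2} proves the main theorem. The equivalence of (a)--(d) is \cite[Theorem 2.12]{CGWZ3}, which contains \cite[Theorem D]{CGWZ3}. We add condition (e).

\begin{thmintro}[Theorem \ref{thm:main}]\label{thmA}
Let $A$ be a graded polynomial Poisson algebra over an algebraically closed field. These conditions are equivalent:
\begin{enumerate}
\item[(a)] $A\cong\PC$ for some $\bc$;
\item[(b)] $A$ is inferable and $|\loz(A)|=\rk_Z(A)$;
\item[(c)] $A$ is quasi-inferable and $|\loz(A)|=\rk_Z(A)$;
\item[(d)] $A$ is loz-decomposable and $|\loz(A)|=\rk_Z(A)$;
\item[(e)] $\rk_Z(N)=\rk_Z(A)$.
\end{enumerate}
\end{thmintro}

The proof in \cite{CGWZ3} uses a different argument for each of its three substantial implications. It uses a multigrading for (a)$\Rightarrow$(b) and a minimal counterexample for (c)$\Rightarrow$(d). For (d)$\Rightarrow$(a) it decomposes the fraction field of $A$, determines all common eigenvectors in that field, and descends to $A$ by simultaneous diagonalization along a filtration.

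We replace these by Lemma \ref{lem:sep}, which writes down an operator that extracts one term from a sum of normal elements. Applied to the zero subspace, it gives (c)$\Rightarrow$(d), and (a)$\Rightarrow$(b) follows formally. Applied to $zA_1$ for a suitable central $z$, it gives (e)$\Rightarrow$(a). The proof never leaves the polynomial ring.

Two ideas are taken from \cite{CGWZ3}: the commutation relations of Lemma \ref{lem:comm}, which we reprove, and the use of eigenvalues to tell the spaces $N_\delta$ apart (see Lemma 2.10 and (E2.12.1) there). The algebra $N$ and the commutation of its weights were studied earlier by Lecoutre and Topley \cite{LT}, who call $N$ the Poisson semi-centre.

The remaining sections treat the other theorems of \cite{CGWZ3} and are not needed for Theorem \ref{thmA}. Recall that $A$ is \emph{unimodular} if its modular derivation $\phi=\sum_j\partial_j\{x_j,-\}$ vanishes, where $\partial_j=\partial/\partial x_j$. In Section \ref{sec3} we obtain \cite[Theorem A]{CGWZ3} from a socle computation.

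\begin{thmintro}[Theorem \ref{thm:gor}]
A unimodular $\PC$ has Gorenstein Poisson center.
\end{thmintro}

Section \ref{sec4} concerns three variables. For a cubic form $\Omega$, let $P_\Omega$ be $\kk[x_1,x_2,x_3]$ with $(\{x_2,x_3\},\{x_3,x_1\},\{x_1,x_2\})=\nabla\Omega$. When $p>3$, these are exactly the unimodular graded algebras in three variables.

\begin{thmintro}[Theorems \ref{thm:center3} and \ref{thm:loz3}]
Let $\kk$ be algebraically closed with $p>3$.
\begin{enumerate}
\item $Z(P_\Omega)$ fails to be Gorenstein exactly when $\Omega=\ell^2m$ for linearly independent linear forms $\ell,m$.
\item A graded polynomial Poisson algebra in three variables has trivial log-ozone group exactly when it is $P_\Omega$ with $\Omega$ zero, irreducible, or the cube of a linear form.
\end{enumerate}
\end{thmintro}

Part (1) corrects \cite[Theorem B]{CGWZ3}, which asserts that these centers are always Gorenstein. Part (2) is \cite[Theorem C]{CGWZ3} with the zero bracket added. Neither proof needs the classification of irreducible cubics. Finally, Section \ref{sec5} gives a negative answer to \cite[Question 5.2]{CGWZ3}.

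\section{Background on normal elements}\label{sec1}

In this section and the next, $A$ is a graded polynomial Poisson algebra and $L=\loz(A)$. All $p$th powers are central, so $A$ is a finite $Z$-module.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $L$ is an additive group and $N$ is a subalgebra of $A$.
\item Each $N_\delta$ is a $Z$-module of rank one.
\item Each $\delta\in L$ is $Z$-linear and preserves every $A_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Leibniz rule, a product of normal elements $f,g$ is normal, with $\delta_{fg}=\delta_f+\delta_g$. In particular $\delta_{f^{p-1}}=-\delta_f$.

(2) Choose $0\ne f\in N_\delta$. Multiplication by $f^{p-1}$ embeds $N_\delta$ in $N_0=Z$.

(3) The derivation $\delta_f$ kills $Z$, so it is $Z$-linear. Since $\{x_i,-\}$ raises degrees by one, comparing highest and lowest degrees in $\delta_f(x_i)f=\{x_i,f\}$ gives $\delta_f(x_i)\in A_1$.
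\end{proof}

\begin{lemma}\label{lem:prime}
Every normal element is a central element times a product of normal primes.
\end{lemma}

\begin{proof}
Let $f=h^mu$ be normal, with $h$ prime and $h\nmid u$. If $p\mid m$, then $h^m$ is central. Otherwise, as $h^m$ divides
\[
\{a,f\}=mh^{m-1}u\{a,h\}+h^m\{a,u\},
\]
we get $h\mid\{a,h\}$ for all $a\in A$.
\end{proof}

The next statement is \cite[Lemma 2.2(5)]{CGWZ3}.

\begin{lemma}\label{lem:comm}
If $f$ and $g$ are normal, then $\{f,g\}=qfg$ for some $q\in\kk$, and $\delta_f$ commutes with $\delta_g$.
\end{lemma}

\begin{proof}
For the first assertion, Lemma \ref{lem:prime} and the Leibniz rule let us assume that $f$ and $g$ are prime. If they are proportional, then $\{f,g\}=0$. If not, then $fg$ divides $\{f,g\}$, whose degree is at most that of $fg$.

For the second, let $a\in A$. Then
\begin{align*}
\{\{a,f\},g\}&=\bigl(\delta_g\delta_f(a)+q\delta_f(a)\bigr)fg,\\
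\{\{a,g\},f\}&=\bigl(\delta_f\delta_g(a)-q\delta_g(a)\bigr)fg.
\end{align*}
By the Jacobi identity, the difference is $\{a,\{f,g\}\}=q(\delta_f(a)+\delta_g(a))fg$. Hence $\delta_g\delta_f(a)=\delta_f\delta_g(a)$.
\end{proof}

\section{The log-ozone characterization}\label{sec2}

\begin{definition}
A \emph{weight vector} is a nonzero $w\in A$ such that $\delta(w)=\lambda_w(\delta)w$, with $\lambda_w(\delta)\in\kk$, for every $\delta\in L$.
\end{definition}

If $w$ is a weight vector and $f\in N_\delta$, then $\{w,f\}=\lambda_w(\delta)wf$. Thus
\[
T_w=w^{-1}\{w,-\}
\]
is a linear operator on $N$, and it acts on $N_\delta$ as the scalar $\lambda_w(\delta)$. By Lemma \ref{lem:comm}, every normal element $w$ is a weight vector. In that case $T_w$ is the restriction of $-\delta_w$.

\begin{lemma}\label{lem:sep}
Let $W\subseteq N$ be a subspace. Suppose that for each nonzero $\delta\in L$ there is a weight vector $w$ with $\delta(w)\ne0$ and $T_w(W)\subseteq W$. If $f_1+\dots+f_m\in W$, where $f_i\in N_{\delta_i}$ and the $\delta_i$ are distinct, then every $f_i$ lies in $W$.
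\end{lemma}

\begin{proof}
For $j\ge2$, let $w_j$ be the weight vector supplied for $\delta_1-\delta_j$. The operator
\[
\prod_{j=2}^m\frac{T_{w_j}-\lambda_{w_j}(\delta_j)}{\lambda_{w_j}(\delta_1)-\lambda_{w_j}(\delta_j)}
\]
preserves $W$, fixes $f_1$, and kills $f_2,\dots,f_m$. So $f_1\in W$, and likewise for the other terms.
\end{proof}

\begin{theorem}\label{thm:main}
If $\kk$ is algebraically closed, then conditions {\rm(a)--(e)} of Theorem \ref{thmA} are equivalent.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c) A nonzero diagonalizable operator has a nonzero eigenvalue.

(c)$\Rightarrow$(d) Let $0\ne\delta\in L$. On some $A_d$, it has an eigenspace with nonzero eigenvalue. By Lemma \ref{lem:comm}, $L$ acts on this finite-dimensional space by commuting operators, so it has a common eigenvector $w$ there. As $\delta(w)\neq0$, Lemma \ref{lem:sep} applies with $W=0$ and shows that $N=\bigoplus_\delta N_\delta$.

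(d)$\Rightarrow$(e) By Lemma \ref{lem:basic}(2), $\rk_Z(N)=|L|=\rk_Z(A)$.

(e)$\Rightarrow$(a) Since $A/N$ is a torsion $Z$-module, there is a nonzero $z\in Z$ such that $W=zA_1$ lies in $N$. For every normal $w$, the operator $T_w=-\delta_w$ preserves $W$, by Lemma \ref{lem:basic}(3). A nonzero $\delta\in L$ is nonzero on $A_1$, hence on $W\subseteq N$, hence on some normal element $w$. So Lemma \ref{lem:sep} applies, and $W$ is spanned by normal elements $zy$ with $y\in A_1$. Each such $y$ is normal, because $\{a,zy\}=z\{a,y\}$. Therefore $A_1$ has a basis $y_1,\dots,y_n$ of normal elements, and $\{y_i,y_j\}\in\kk y_iy_j$ by Lemma \ref{lem:comm}.

(a)$\Rightarrow$(b) The monomials of $\PC$ are normal, so they are weight vectors. Thus $A$ is inferable and $A=N$. The first two steps above did not use the rank hypothesis, so $A=\bigoplus_\delta N_\delta$. Lemma \ref{lem:basic}(2) now gives $\rk_Z(A)=|L|$.
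\end{proof}

\begin{remark}
The theorem holds over any field of characteristic $p$. Algebraic closure was used only to find $w$ in (c)$\Rightarrow$(d). In general, choose the $w_j$ and form the operator of Lemma \ref{lem:sep} in $\overline{\kk}\otimes A$, where the $f_i$ are still normal.
\end{remark}

\section{Centers of skew-symmetric Poisson algebras}\label{sec3}

For a subspace $V\subseteq\FF_p^n$, let $R_V$ be the span of the monomials $x^v$ whose exponent, reduced modulo $p$, lies in $V$. Let $u_V$ be the vector with entry $1$ in each coordinate that is not identically zero on $V$, and entry $0$ elsewhere.

We use the standard socle test \cite[Chapter 3]{BH}. If a finitely generated connected graded algebra has a homogeneous regular sequence with finite-dimensional quotient, then it is Gorenstein if and only if that quotient has one-dimensional socle. The next lemma is a case of Stanley's criterion \cite[\S6]{St}, on which \cite{CGWZ3} relies. It does not need the auxiliary hypothesis of \cite[Theorem 3.8]{CGWZ3}.

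\begin{lemma}\label{lem:socle}
$R_V$ is Gorenstein if and only if $u_V\in V$.
\end{lemma}

\begin{proof}
Let $B\subseteq\{0,\dots,p-1\}^n$ be the set of representatives of $V$, ordered componentwise. The $x^b$ with $b\in B$ form a basis of $R_V$ over $\kk[x_1^p,\dots,x_n^p]$. So the $x_i^p$ form a regular sequence, and in the quotient $x^bx^{b'}\ne0$ exactly when $b+b'\in B$. If $b\le b''$ in $B$, then $b''-b\in B$. Hence the socle is spanned by the $x^b$ with $b$ maximal, and $R_V$ is Gorenstein if and only if $B$ has a greatest element.

Every $b\in B$ satisfies $b\le(p-1)u_V$. Every coordinate that is not identically zero on $V$ takes the value $p-1$ on $B$. So a greatest element exists if and only if $(p-1)u_V\in B$.
\end{proof}

\begin{theorem}\label{thm:gor}
Let $V=\{v\in\FF_p^n:\bc v=0\}$. Then $Z(\PC)$ is Gorenstein if and only if $\bc u_V=0$. This holds whenever $\PC$ is unimodular.
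\end{theorem}

\begin{proof}
From $\{x_i,x^v\}=(\bc v)_i\,x_ix^v$ we get $Z(\PC)=R_V$, and Lemma \ref{lem:socle} applies. Also $\phi(x_i)=-\bigl(\sum_jc_{ij}\bigr)x_i$. If $\phi=0$, then $(1,\dots,1)$ lies in $V$ and equals $u_V$.
\end{proof}

\section{Centers and log-ozone groups in three variables}\label{sec4}

In this section $\kk$ is algebraically closed, $p>3$, and $P=\kk[x_1,x_2,x_3]$ is a graded Poisson algebra. Put
\[
x=(x_1,x_2,x_3),\qquad \pi=(\{x_2,x_3\},\{x_3,x_1\},\{x_1,x_2\}),\qquad r=\curl\pi .
\]
Then $\{a,f\}=\nabla a\cdot(\nabla f\times\pi)$. So $f\ne0$ is normal when it divides $\nabla f\times\pi$, and central when this vector is zero. The Jacobi identity reads $\pi\cdot r=0$, and $\phi=-r\cdot\nabla$.

Set $\Omega=\frac13x\cdot\pi$. Since $\pi$ is quadratic, the product rule gives
\begin{equation}\label{eq:dec}
\nabla\Omega=\pi+\tfrac13\,x\times r .
\end{equation}
This is the decomposition of Liu and Xu \cite{LX}. It shows that $P$ is unimodular if and only if $P=P_\Omega$. A linear change of variables in $P_\Omega$ only multiplies the potential by a nonzero scalar.

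\subsection{Poisson centers}
The squarefree case below is close to J\k{e}drzejewicz's description of rings of constants of the form $\kk[x_1^p,\dots,x_n^p,f]$ in \cite{Je}.

\begin{theorem}\label{thm:center3}
$Z(P_\Omega)$ is Gorenstein if and only if $\Omega$ is not of the form $\ell^2m$ with $\ell,m$ linearly independent linear forms.
\end{theorem}

\begin{proof}
Suppose first that $\Omega$ is squarefree. We claim that its partial derivatives are coprime. A common prime factor $h$ would divide $\Omega$ by Euler's formula, say $\Omega=hu$ with $h\nmid u$. Then $h\mid\nabla h$, so $\nabla h=0$. This is impossible, since $0<\deg h<p$.

Let $K$ be the fraction field of $P$, and put $C=\kk[x_1^p,x_2^p,x_3^p]$. Since $\Omega\notin K^p$, the central subalgebra $R=C[\Omega]$ is the hypersurface ring $C[T]/(T^p-\Omega^p)$. By the claim and the Jacobian criterion, its singular locus has codimension at least two. So $R$ is integrally closed, by Serre's criterion.

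If $f$ is central, then $df\wedge d\Omega=0$. Since $p$-independent elements of $K$ have linearly independent differentials \cite[Theorem 26.5]{Ma}, $f$ lies in $K^p(\Omega)$, the fraction field of $R$. As $f^p\in R$, we get $f\in R$. Thus $Z=R$, which is Gorenstein.

If $\Omega$ is not squarefree, we may take it to be $0$, $x_1^3$, or $x_1^2x_2$. The first two give the polynomial rings $Z=P$ and $Z=\kk[x_1,x_2^p,x_3^p]$. For the third, $f$ is central if and only if $\partial_3f=0$ and $x_1\partial_1f=2x_2\partial_2f$. Hence $Z=R_V$ with $V=\FF_p(2,1,0)$. Since $u_V=(1,1,0)\notin V$, Lemma \ref{lem:socle} shows that $Z$ is not Gorenstein.
\end{proof}

\begin{remark}
For $\Omega=x_1^2x_2$, the center is given in \cite[Lemma 4.2]{CGWZ3} as $C[\Omega]$. This misses the central element $x_1x_2^{(p+1)/2}$.
\end{remark}

\subsection{Log-ozone groups}
In the nonunimodular case, the normality of $\Omega$ was obtained in \cite[Lemma 4.6]{CGWZ3} by twisting. Here it follows from \eqref{eq:dec}.

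\begin{theorem}\label{thm:loz3}
$\loz(P)=0$ if and only if $P=P_\Omega$ with $\Omega$ zero, irreducible, or the cube of a linear form.
\end{theorem}

\begin{proof}
Suppose that $r\ne0$. We exhibit a noncentral normal element. By \eqref{eq:dec} and $\pi\cdot r=0$,
\[
\nabla\Omega\times\pi=\tfrac13(x\times r)\times\pi=\Omega r ,
\]
so $\Omega$ will do if it is nonzero. If $\Omega=0$, then $\pi=\frac13r\times x$. Choose a linear form $\ell\neq0$ with $r\cdot\nabla\ell=\lambda\ell$ for some $\lambda\in\kk$. Then $\nabla\ell\times\pi=\frac13\ell(r-\lambda x)$. This is nonzero, since $r=\lambda x$ would force $\pi=0$ and hence $r=0$.

Now suppose that $r=0$, so that $\pi=\nabla\Omega$. The case $\Omega=0$ is clear, so let $\Omega\ne0$. By Lemma \ref{lem:basic}(3), the top-degree component of a normal element is normal with the same derivation. By Lemma \ref{lem:prime}, $\loz(P)$ is therefore generated by the $\delta_h$ with $h$ a homogeneous normal prime. Such an $h$ divides
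\[
x\times(\nabla h\times\nabla\Omega)=3\Omega\nabla h-(\deg h)h\nabla\Omega .
\]
So either $h\mid\Omega$, or $\nabla h=0$ and $h$ is central. If $\Omega$ is irreducible or a cube, its prime factor is central, and so $\loz(P)=0$.

In every other case $\Omega=\ell u$ with $\ell$ linear and $\ell\nmid u$. Then $\nabla\ell\times\nabla\Omega=\ell\,\nabla\ell\times\nabla u$, so $\ell$ is normal. If $\ell$ were central, then $\nabla u=v\nabla\ell$ for some $v\in P$, and Euler's formula would give $2u=v\ell$. Hence $\delta_\ell\ne0$.
\end{proof}

\section{Comments, an example, and a question}\label{sec5}

For loz-decomposable $A$, Lemma \ref{lem:basic}(2) gives $|\loz(A)|\le\rk_Z(A)$. Chan, Gaddis, Won, and Zhang asked whether this inequality holds for all graded polynomial Poisson algebras \cite[Question 5.2]{CGWZ3}. It fails in four variables.

\begin{example}
Let $A=\kk[x_1,\dots,x_m,t]$ with $\{x_i,x_j\}=0$ and $\{x_i,t\}=x_i^2$. This bracket is the wedge of the commuting vector fields $\sum_i x_i^2\partial_i$ and $\partial/\partial t$, so it is Poisson. Each $x_i$ is normal with $\delta_{x_i}(t)=-x_i$. The $\delta_{x_i}$ are thus independent over $\FF_p$, and $|\loz(A)|\ge p^m$.

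On the other hand, $\{x_i^{-1},t\}=-1$, so $y_i=x_i^{-1}-x_1^{-1}$ satisfies $(x_1x_i)^py_i\in Z$. The fraction field of $Z$ therefore contains $\kk(x_1^p,y_2,\dots,y_m,t^p)$, while that of $A$ is $\kk(x_1,y_2,\dots,y_m,t)$. Hence $\rk_Z(A)\le p^2$, which is less than $|\loz(A)|$ when $m\ge3$.
\end{example}

So no function of $p$ and $\rk_Z(A)$ bounds the order of the log-ozone group. This leaves a weaker form of their question.

\begin{question}
Is $|\loz(A)|$ bounded in terms of $p$ and the number of variables?
\end{question}

\end{document}
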